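\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Two neighbors suffice]{Two neighbors suffice:\\ a local criterion for connectivity on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let every vertex of a simple graph on $n$ vertices open the edges to $k$ uniformly chosen neighbors. We prove that, for every $k\ge2$, the expected number of edges of the graph joining different clusters is at most $12n/k$. This settles a conjecture of Holm, King, Thorup, Zamir and Zwick, who obtained a bound of this order for $k\ge c\log n$. The result follows from a local-to-global principle: under a site-wise degree constraint, the set of vertices from which a given target can be reached has expected boundary at most a constant times its expected volume. The constant does not depend on the graph and is asymptotically optimal in $k$. As a second application, we obtain a percolation criterion in terms of the Cheeger constant alone. For instance, the undirected $2$-neighbor graph percolates on every graph of bounded degree with Cheeger constant larger than $6$, however large the degrees are.
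\end{abstract}

\maketitle

\section{Introduction}
In the $k$-neighbor graph, each vertex of a graph $G$ independently chooses $k$ of its neighbors uniformly at random and opens the edges leading to them. The model is a basic test of the belief that a fixed degree is better for connectivity than a fluctuating one. On $\Z^d$ it was introduced in~\cite{JKLT}, and it is now known to percolate for $k=2$ in every dimension $d\ge2$~\cite{CHJK,LXZ}. B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as~\cite{BJKLRT} made the belief precise. Using a site-wise criterion, of a type that also appears in~\cite{Kuu}, they showed that its one-arm probabilities are at least those of Bernoulli percolation with $p=k/(2d)$, although neither model stochastically dominates the other.

This raises the question of how much the degree constraint gains. On a graph with $n$ vertices, a natural measure is the number $X$ of edges whose endpoints lie in different clusters. For Bernoulli percolation, the sampling lemma of Karger, Klein and Tarjan~\cite{KKT} gives $\E[X]\le n/p$. On a $\Delta$-regular graph with $p=k/\Delta$ this is $n\Delta/k$, and isolated vertices show that the factor $\Delta$ is necessary when $k$ is fixed. Holm, King, Thorup, Zamir and Zwick~\cite{HKTZZ} studied the $k$-neighbor graph under the name \emph{random $k$-out subgraph}. They proved that $\E[X]=O(n/k)$ on every simple graph if $k\ge c\log n$, and conjectured that the same holds for smaller $k$, possibly for every $k\ge2$. For $k=2$, Ghaffari, Nowicki and Thorup~\cite{GNT} bounded the number of clusters by $O(n/\delta)$, where $\delta$ is the minimal degree. To our knowledge, the conjecture itself has remained open.

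We prove the conjecture for all $k\ge2$, in a stronger directed form. No comparison with Bernoulli percolation of the same density can give this, since that model does not satisfy the conclusion. We compare instead with a random walk that is killed at a constant rate. The proof builds on the conductance martingale of Morris~\cite{Mor}, see also~\cite{LMS}, which was devised for uniform spanning forests. We show that on a simple graph a degree constraint turns this martingale into a submartingale, and that its drift pays for all edges left on the boundary.

The same argument applies to infinite graphs. Combining~\cite{BJKLRT} with the bound $p_c\le1/(1+\iota)$ of Benjamini and Schramm~\cite{BS} gives percolation for $k>\Delta/(1+\iota)$, where $\Delta$ is the maximal degree and $\iota$ the Cheeger constant. Hartarsky, Severo and Teixeira~\cite{HST} recently derived percolation from much weaker isoperimetric inequalities, in which edges are weighted by their probabilities and so the degrees again enter. For the undirected $k$-neighbor graph, we show that a number of neighbors depending on $\iota$ alone is enough.

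\medskip
Section~\ref{sec:main} contains the local-to-global principle and its proof. In Section~\ref{sec:app} we deduce the conjecture and the percolation criterion, and examine how sharp they are.

\section{Setting and main results}\label{sec:main}
Let $G=(V,E)$ be a finite or infinite simple graph with maximal degree $\Delta<\infty$. We write $\cN_u$ for the set of neighbors of $u$, and $\partial S$ for the set of edges with exactly one endpoint in $S\subseteq V$. The \emph{Cheeger constant} of an infinite graph is
\[
\iota(G)=\inf\{|\partial S|/|S|\colon S\subseteq V,\ 0<|S|<\infty\}.
\]
Note that it is not normalized by the degrees.

Each vertex $u$ independently samples a set $N(u)\subseteq\cN_u$ from a \emph{local law} $\mathbf Q_u$. We denote the product measure by $\Q$ and its expectation by $\E$. We write $u\rightsquigarrow v$ if there is a path from $u$ to $v$, possibly of length zero, in the directed graph with edges $\{(w,w')\colon w'\in N(w)\}$. The \emph{clusters} are the connected components of this graph when directions are ignored. The \emph{in-component} of $T\subseteq V$ is
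\[
\cI_T=\{u\in V\colon u\rightsquigarrow v\text{ for some }v\in T\}.
\]

\begin{definition}[Degree constraint]\label{def:k}
Let $k\ge2$ be an integer. The local laws are \emph{$k$-constrained} if, for every $u\in V$, every $B\subseteq\cN_u$ with $\mathbf Q_u[N(u)\subseteq B]>0$ and every $v\in B$,
\begin{equation}\label{eq:local}
\mathbf Q_u\big[v\in N(u)\,\big|\,N(u)\subseteq B\big]\ge\min\{1,k/|B|\}.
\end{equation}
\end{definition}

The main example is the \emph{$k$-neighbor graph}, in which $N(u)$ is a uniform subset of $\cN_u$ of size $\min\{k,|\cN_u|\}$. Mixtures of uniform subsets of at least this size are $k$-constrained as well. This includes the $2dp$-neighbor graph of~\cite{CHJK,BJKLRT} for $2dp\ge k$. Independent choices with probability $k/|\cN_u|<1$ satisfy~\eqref{eq:local} for $B=\cN_u$, but for no smaller non-empty set.

Our bounds involve the constants
\[
c_2=6,\qquad c_3=2,\qquad c_k=(\sqrt k-1)^{-2}\quad\text{for }k\ge4.
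\]
They satisfy $c_k\le12/k$ for all $k\ge2$, and $kc_k\to1$ as $k\to\infty$.

\begin{theorem}[Local-to-global]\label{thm:main}
Let $k\ge2$ and assume that the local laws are $k$-constrained.
\begin{enumerate}[(i)]
\item If $G$ is finite, then
\[
\E\big[|\partial\cI_T|\big]\le c_k\big(\E\big[|\cI_T|\big]-|T|\big),\qquad\text{for all }T\subseteq V.
\]
\item If $G$ is infinite and $\iota(G)>c_k$, then there exists $a>0$ such that, for all finite non-empty $T\subseteq V$,
\[
\Q\big[m\le|\cI_T|<\infty\big]\le {\rm e}^{-am},\qquad\text{for all }m\ge|T|.
\]
\end{enumerate}
\end{theorem}

In both parts, $c_k$ is optimal up to a factor tending to $1$ as $k\to\infty$, see Section~\ref{sec:opt}.

\subsection{The exploration process}
A \emph{state} is a pair $(K,F)$, where $K\subseteq V$ is finite and $F\subseteq E$ is a set of edges, each with at least one endpoint in $K$. The edges in $\partial K\setminus F$ are called \emph{active}. Given a state, we write $w\sim u$ if $\{u,w\}\in E\setminus F$, and $d(u)$ for the number of such $w$.

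We explore $\cI_T$ backwards, starting from $(K_0,F_0)=(T,\emptyset)$. As long as there is an active edge, we select one by a fixed rule, say $\{y,z\}$ with $y\notin K$ and $z\in K$, and reveal whether $z\in N(y)$. If so, the edge is \emph{accepted} and $y$ is added to $K$. Otherwise it is \emph{rejected} and added to $F$. Let $(K_t,F_t)$ be the state after $t$ steps, and let $\tau\le\infty$ be the first time at which no edge is active. We freeze the process at time $\tau$.

No edge is examined twice, and $K_t\subseteq\cI_T$ for all $t$. If $\tau<\infty$, then all edges of $\partial K_\tau$ have been rejected, so $K_\tau=\cI_T$. If $\tau=\infty$, then $\cI_T$ is infinite.

For $y\notin K$, all that has been revealed about $N(y)$ is that $N(y)\subseteq\{w\colon w\sim y\}$. By independence and~\eqref{eq:local}, the conditional probability $\pi$ of accepting the selected edge therefore satisfies
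\begin{equation}\label{eq:pi}
\pi=1\qquad\text{or}\qquad\pi\ge k/d(y).
\end{equation}
This is the only property of the local laws used in this section.

\subsection{A killed random walk and two potentials}
We fix the parameters
\[
\lambda=\begin{cases}2&\text{if }k\in\{2,3\},\\ (\sqrt k-1)^{-1}&\text{if }k\ge4,\end{cases}
\qquad\qquad \alpha=\frac{k\lambda}{1+\lambda}.
\]
Thus $\alpha=4/3$ for $k=2$, $\alpha=2$ for $k=3$, and $\alpha=\sqrt k$ for $k\ge4$. In all cases,
\begin{equation}\label{eq:ck}
c_k=\lambda/(\alpha-1).
\end{equation}

To a state $(K,F)$ we associate the following random walk. At $u\notin K$, it is killed with probability $\lambda/(\lambda+d(u))$, and otherwise it moves to a uniformly chosen $w\sim u$. On reaching $K$ it stops, without being killed. Since $\Delta<\infty$, its lifetime is almost surely finite. For the walk started from $u\notin K$, define
\begin{align*}
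q(u)&=\text{the probability of being killed},\\
r(u)&=\text{the probability of being killed without having returned to }u,\\
\theta(u)&=\text{the probability of never returning to }u.
\end{align*}
We set $q=r=0$ on $K$. For $u,w\notin K$, let $g(u,w)$ be the expected number of visits to $w$ from $u$, divided by $\lambda+d(w)$. We set $g(u,w)=0$ if $u$ or $w$ lies in $K$. On bounded functions on $V\setminus K$, the kernel $g$ is the inverse of the symmetric operator
\[
(Af)(u)=(\lambda+d(u))f(u)-\sum_{w\sim u,\ w\notin K}f(w).
\]
In particular, $g$ is symmetric. The Markov property gives, for $u\notin K$,
\begin{equation}\label{eq:basic}
q(u)=\lambda\sum_wg(u,w),\qquad \frac1{g(u,u)}=(\lambda+d(u))\,\theta(u),\qquad r(u)=\theta(u)q(u).
\end{equation}

Let $b(u)$ be the number of edges of $F$ incident to $u$, and put
\[
\psi(u)=\begin{cases}q(u)^2&\text{if }k\ge3,\\ \tfrac94\,r(u)^2&\text{if }k=2.\end{cases}
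\]
The two potentials of a state are
\[
\Phi=\lambda\sum_{u\in V}(1-q(u))\qquad\text{and}\qquad\Psi=\sum_{u\in V}b(u)\psi(u).
\]
If $e(w)$ denotes the number of active edges at $w\notin K$, then $1-q(u)=\sum_{w\notin K}g(u,w)e(w)$ for $u\notin K$. Summing over $u$ and using~\eqref{eq:basic} gives
\begin{equation}\label{eq:Phi}
\Phi=\lambda|K|+\sum_{w\notin K}e(w)q(w),
\end{equation}
so that $\Phi$ is finite.

The potential $\Phi$ is the effective conductance between $K$ and a cemetery vertex attached to every vertex with conductance $\lambda$. If each edge were accepted with probability exactly $g(y,y)$, then we would be exploring a random rooted spanning forest as in~\cite{AG}, and $\Phi$ would be the martingale of~\cite{Mor,LMS}. The role of $\psi(u)$ is to bound the conditional probability that $u\notin\cI_T$, so that $\Psi$ controls how many of the rejected edges will stay on the boundary. The next proposition says that $\Phi$ grows at least as fast as $(\alpha-1)\Psi$.

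When we consider one step of the exploration, unprimed quantities refer to the current state, primed quantities refer to the next one, and $\E_t$ is the expectation given the exploration so far.

\begin{proposition}[Drift inequalities]\label{prop:drift}
\leavevmode
\begin{enumerate}[(a)]
\item In every state, $\psi\ge q^2$ and $\Phi\ge\lambda|K|$. If no edge is active, then $\Phi=\lambda|K|$ and $\Psi\ge|\partial K|$.
\item Suppose that the selected edge has endpoint $y\notin K$ and is accepted with conditional probability $\pi$. If $\pi<1$, then
\[
\E_t[\Phi'-\Phi]\ge(\alpha-1)\psi(y)\qquad\text{and}\qquad\E_t[\Psi'-\Psi]\le\psi(y).
\]
If $\pi=1$, then $\E_t[\Phi'-\Phi]\ge q(y)^2$ and $\E_t[\Psi'-\Psi]\le0$.
\end{enumerate}
\end{proposition}

We first deduce the finite case of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By part (b) of the proposition, $\Phi_t-(\alpha-1)\Psi_t$ is a submartingale. We have $\tau\le|E|$ and $\Psi_0=0$, so part (a) yields
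\[
\lambda|T|\le\Phi_0\le\E\big[\Phi_\tau-(\alpha-1)\Psi_\tau\big]\le\lambda\,\E\big[|\cI_T|\big]-(\alpha-1)\,\E\big[|\partial\cI_T|\big].
\]
The claim follows from~\eqref{eq:ck}.
\end{proof}

\subsection{Proof of the drift inequalities}
We begin with the effect of a single step on $q$. Parts (a) and (b) of the next lemma are standard rank-one identities. Part (c) is the only place where we use that $G$ is simple.

\begin{lemma}[One step]\label{lem:step}
Let $(K,F)$ be a state and $y\notin K$. Put $\gamma=g(y,y)$ and $j(u)=q(y)g(u,y)/\gamma$.
\begin{enumerate}[(a)]
\item We have $\lambda\sum_uj(u)=q(y)^2/\gamma$. Adding $y$ to $K$ changes $q$ to $q-j$.
\item If an active edge is incident to $y$, then $\gamma\le1/(1+\lambda)$, and adding this edge to $F$ changes $q$ to $q+\frac{\gamma}{1-\gamma}\,j$.
\item We have $\theta(y)\ge\lambda/(1+\lambda)$, and $j(u)\le q(u)/(1+\lambda)$ for all $u\ne y$.
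\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity follows from~\eqref{eq:basic} and the symmetry of $g$. The ratio $\rho(u)=g(u,y)/\gamma$ is the probability that the walk from $u$ visits $y$. Hence $j(u)=\rho(u)q(y)$ is the probability that it visits $y$ and is killed, which gives the second claim.

(b) The walk from $y$ does not return if it is killed at once or if its first step crosses the active edge. Thus $(\lambda+d(y))\theta(y)\ge\lambda+1$, and $\gamma\le1/(1+\lambda)$ by~\eqref{eq:basic}. Adding the edge to $F$ replaces $A$ by the operator $A^-f=Af-f(y)\one_y$. Let
\[
f=q+\frac{q(y)}{1-\gamma}\,g(\cdot,y)=q+\frac{\gamma}{1-\gamma}\,j.
\]
Then $f(y)=q(y)/(1-\gamma)$. Since $Aq=\lambda$ and $Ag(\cdot,y)=\one_y$, we get $A^-f=\lambda$. The unique bounded solution of this equation is the function $q$ of the new state.

(c) Let $g^y$ and $q^y$ refer to the state $(K\cup\{y\},F)$, and let $u\ne y$. We decompose according to the vertex from which the walk first steps to $y$. Each vertex is joined to $y$ by at most one edge, so
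\begin{equation}\label{eq:simple}
\rho(u)=\sum_{w\sim y}g^y(u,w)\le\sum_wg^y(u,w)=\frac{q^y(u)}{\lambda}.
\end{equation}
Together with $q^y(u)\le1-\rho(u)$, this gives $\rho(u)\le1/(1+\lambda)$. Applying this after the first step from $y$ shows that $1-\theta(y)\le1/(1+\lambda)$. Finally, \eqref{eq:simple} and part (a) give $j(u)\le\rho(u)\le(q(u)-j(u))/\lambda$, which is the last claim.
\end{proof}

By~\eqref{eq:basic} we have $\theta(y)\gamma\le1/d(y)$. Hence~\eqref{eq:pi} and Lemma~\ref{lem:step}(c) show that, in every step of the exploration,
\begin{equation}\label{eq:key}
\pi=1\qquad\text{or}\qquad\pi\ge k\,\theta(y)\gamma\ge\alpha\gamma.
\end{equation}
This is the site-wise comparison between the percolation model and the walk. To exploit it, we need an elementary inequality.

\begin{lemma}[Two-point inequality]\label{lem:two}
Let $\gamma\in(0,1)$ and $\delta,\pi\in[0,1]$. Let $Z$ equal $1-\delta$ with probability $\pi$, and $1+\delta\gamma/(1-\gamma)$ with probability $1-\pi$.
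\begin{enumerate}[(a)]
\item If $s\ge1$ and $\pi\ge\min\{1,s\gamma\}$, then $\E[Z^s]\le1$.
\item If $\delta\le1/2$ and $\pi\ge\min\{1,4\gamma/3\}$, then $\E[Z^2]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both expectations are non-increasing in $\pi$ and at most $1$ for $\pi=1$. We may therefore assume that $\pi=s\gamma<1$ in (a) and $\pi=4\gamma/3<1$ in (b). Both expectations are also convex in $\delta$ and equal to $1$ at $\delta=0$, so it suffices to check the largest admissible $\delta$.

In (a), for $\delta=1$, we have $\E[Z^s]=(1-s\gamma)(1-\gamma)^{-s}\le1$ by Bernoulli's inequality. In (b), for $\delta=1/2$,
\[
1-\E[Z^2]=\frac{(1-\frac\gamma3)(1-\gamma)^2-(1-\frac{4\gamma}3)(1-\frac\gamma2)^2}{(1-\gamma)^2}=\frac{\gamma^2}{12(1-\gamma)^2}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[Supermartingale]\label{lem:super}
In every step of the exploration, $\E_t[\psi'(u)]\le\psi(u)$ for all $u\in V$.
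\end{lemma}

\begin{proof}
Let $\{y,z\}$ be the selected edge, with $z\in K$. Both sides vanish for $u\in K$, so let $u\notin K$.

Suppose that $k\ge3$. By Lemma~\ref{lem:step}, $q'(u)=q(u)Z$ with $Z$ as in Lemma~\ref{lem:two} and $\delta=j(u)/q(u)\in[0,1]$. Since $\alpha\ge2$, the claim follows from~\eqref{eq:key} and Lemma~\ref{lem:two}(a) with $s=2$.

Now let $k=2$, so that $\lambda=2$ and $\alpha=4/3$. We use a superscript $u$ for quantities of the state $(K\cup\{u\},F)$. Conditioning on the first step of the walk gives
\begin{equation}\label{eq:r}
r(u)=\frac{2+\sum_{w\sim u}q^u(w)}{2+d(u)}.
\end{equation}

First, assume that $u\ne y$. The selected edge is not incident to $u$, and it is also active in the state $(K\cup\{u\},F)$. Applying Lemma~\ref{lem:step} to that state, we find that $r'(u)=r(u)Z$, where $Z$ has the parameters
\[
\gamma^u=g^u(y,y)\le\gamma\qquad\text{and}\qquad\delta=\frac{\sum_{w\sim u}j^u(w)}{2+\sum_{w\sim u}q^u(w)}.
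\]
For $w\ne y$, Lemma~\ref{lem:step}(c) gives $j^u(w)\le q^u(w)/3$. For the possible term $w=y$, we have $j^u(y)=q^u(y)\le(2+q^u(y))/3$. Thus $\delta\le1/3$. By~\eqref{eq:key}, $\pi\ge\min\{1,4\gamma^u/3\}$, and Lemma~\ref{lem:two}(b) applies.

Finally, assume that $u=y$. If the edge is accepted, then $r'(y)=0$, which settles the case $\pi=1$. If it is rejected, then $q^y$ does not change, because the edge lies inside $K\cup\{y\}$. The numerator in~\eqref{eq:r} only loses the term $q^y(z)=0$, while the denominator decreases by one. For $\pi<1$, \eqref{eq:pi} therefore gives
\[
\E_t[r'(y)^2]\le\Big(1-\frac2{d(y)}\Big)\Big(1-\frac1{2+d(y)}\Big)^{-2}r(y)^2\le r(y)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
(a) For $k=2$ and $u\notin K$, we have $\frac32r(u)=\frac32\theta(u)q(u)\ge q(u)$ by Lemma~\ref{lem:step}(c). Hence $\psi\ge q^2$ for all $k$. The statements on $\Phi$ follow from~\eqref{eq:Phi}. If no edge is active, then $q=1$ and thus $\psi\ge1$ outside $K$. Moreover, $\partial K\subseteq F$ in this case, so $\Psi\ge|\partial K|$.

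(b) A rejection increases $b$ by one at $y$ and at a vertex of $K$, where $\psi'$ vanishes. After an acceptance, $\psi'(y)=0$. In both cases,
\[
\Psi'=\sum_ub(u)\psi'(u)+\psi'(y).
\]
Lemma~\ref{lem:super} gives $\E_t[\Psi'-\Psi]\le\E_t[\psi'(y)]$. The right-hand side is at most $\psi(y)$, and it vanishes if $\pi=1$.

By Lemma~\ref{lem:step}, an acceptance increases $\Phi$ by $q(y)^2/\gamma\ge q(y)^2$, which settles the case $\pi=1$. A rejection decreases $\Phi$ by $q(y)^2/(1-\gamma)$. For $\pi<1$, we obtain from~\eqref{eq:key} that
\[
\E_t[\Phi'-\Phi]=\frac{\pi-\gamma}{\gamma(1-\gamma)}\,q(y)^2\ge\big(k\theta(y)-1\big)q(y)^2.
\]
For $k\ge3$, this is at least $(\alpha-1)\psi(y)$. For $k=2$, we use that $\theta(y)\in[2/3,1]$ to get
\[
\big(2\theta(y)-1\big)q(y)^2=\Big(1-\Big(\frac1{\theta(y)}-1\Big)^2\Big)r(y)^2\ge\frac34\,r(y)^2=(\alpha-1)\psi(y).\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the walk]
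Lemma~\ref{lem:step} and~\eqref{eq:key} hold for every killing rate $\lambda>0$, with $\alpha=k\lambda/(1+\lambda)$. If $\lambda\ge1/(k-1)$, then $\alpha\ge1$, and Lemma~\ref{lem:two}(a) shows that $q_t(u)^\alpha$ is a supermartingale. On every finite simple graph, we thus have
\[
\Q[u\notin\cI_T]\le q_0(u)^{k\lambda/(1+\lambda)},
\]
where $q_0(u)$ is the probability that the walk on $G$ started from $u$ is killed before it reaches $T$.
\end{remark}

\subsection{Infinite graphs and exponential decay}
When $\iota(G)>c_k$, the drift inequalities have room to spare, and we can exponentiate them.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\beta=\lambda/\iota(G)$, so that $\beta<\alpha-1$ by~\eqref{eq:ck}, and put $W=\Phi-\beta\Psi$. By Proposition~\ref{prop:drift}(a), we have $W_0\ge\lambda|T|$, and
\begin{equation}\label{eq:end}
W_\tau\le\lambda|K_\tau|-\beta|\partial K_\tau|\le0\qquad\text{on }\{\tau<\infty\}.
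\end{equation}
Every $y\notin K$ satisfies $q(y)\ge\lambda/(\lambda+\Delta)$. Thus, in every step before time $\tau$, Proposition~\ref{prop:drift} gives
\[
\E_t[W'-W]\ge\min\{1,\alpha-1-\beta\}\Big(\frac{\lambda}{\lambda+\Delta}\Big)^2=:\eps>0.
\]

Next, we show that the increments of $W$ are bounded. Let $C$ denote constants that depend only on $k$ and $\Delta$. Since $1/\gamma\le\lambda+\Delta$ and $\gamma/(1-\gamma)\le1/\lambda$, Lemma~\ref{lem:step} gives $|q'(w)-q(w)|\le Cg(w,y)$ for all $w$. For $k=2$, we apply this bound to the state $(K\cup\{u\},F)$ and use $g^u\le g$ and~\eqref{eq:r}. This yields
\[
|r'(u)-r(u)|\le C\sum_{w\sim u}g(w,y),\qquad\text{for }u\ne y.
\]
Now $\sum_wg(w,y)\le1/\lambda$, and $q$ and $r$ take values in $[0,1]$. Consequently, $\sum_u|q'(u)-q(u)|\le C$ and $\sum_u|\psi'(u)-\psi(u)|\le C$. As $b\le\Delta$, there is $M=M(k,\Delta)$ with $|W'-W|\le M$.

Let $s=\min\{1/M,\eps/(2M^2)\}$. Using ${\rm e}^{-x}\le1-x+x^2$ for $|x|\le1$, we get
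\[
\E_t\big[{\rm e}^{-s(W'-W)}\big]\le1-s\eps+s^2M^2\le{\rm e}^{-s\eps/2}.
\]
Hence $\exp(-sW_{t\wedge\tau}+s\eps(t\wedge\tau)/2)$ is a non-negative supermartingale. By Fatou's lemma and~\eqref{eq:end},
\[
\E\big[{\rm e}^{s\eps\tau/2}\one\{\tau<\infty\}\big]\le{\rm e}^{-s\lambda|T|}.
\]
If $m\le|\cI_T|<\infty$, then $m-|T|\le\tau<\infty$. Markov's inequality gives the claim with $a=s\min\{\lambda,\eps/2\}$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Edges between clusters}
Let $G$ be finite and fix a total order on $V$. For $u\in V$, let $\ell(u)$ be the smallest vertex $v$ with $u\rightsquigarrow v$. Define
\[
Y=\big|\{\{u,v\}\in E\colon\ell(u)\ne\ell(v)\}\big|,
\]
and recall that $X$ is the number of edges of $G$ whose endpoints lie in different clusters. Two vertices with the same label have a common descendant and so belong to the same cluster. Therefore $X\le Y$.

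\begin{theorem}[The $k$-out conjecture]\label{thm:conj}
Let $k\ge2$ and let $G$ be a simple graph on $n\ge1$ vertices. For the $k$-neighbor graph, and more generally for all $k$-constrained local laws,
\[
\E[X]\le\E[Y]\le c_k(n-1)\le\frac{12\,n}{k}.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $x$ be the smallest vertex and $\cI=\cI_{\{x\}}$. Then $\cI$ is the set of vertices with label $x$.

For $S\ni x$, the event $\{\cI=S\}$ is the intersection of two events. The first is that every vertex of $S$ reaches $x$ within $S$, and it depends only on $(N(u))_{u\in S}$. The second is that $N(u)\cap S=\emptyset$ for all $u\notin S$. Given $\cI=S$, the sets $N(u)$ with $u\notin S$ are thus independent, with laws
\[
\mathbf Q_u\big[\,\cdot\,\big|\,N(u)\subseteq\cN_u\setminus S\big].
\]
By Definition~\ref{def:k}, these are $k$-constrained local laws on the simple graph induced by $V\setminus S$. Directed paths from $V\setminus S$ never enter $S$, so the labels in this smaller model are the original ones. The induction hypothesis gives
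\[
\E[Y\mid\cI]\le|\partial\cI|+c_k(n-|\cI|).
\]
Taking expectations and applying Theorem~\ref{thm:main}(i) with $T=\{x\}$, we obtain
\[
\E[Y]\le c_k\big(\E[|\cI|]-1\big)+c_k\big(n-\E[|\cI|]\big)=c_k(n-1).\qedhere
\]
\end{proof}

The bound on $Y$ is a directed strengthening of the conjecture: for all but $c_kn$ edges in expectation, the two endpoints can reach a common vertex by following their own choices.

\subsection{Giant clusters and percolation}
A bound on the edges between clusters turns expansion into connectivity, with no assumption of regularity.

\begin{corollary}[Giant cluster]\label{cor:giant}
Let $k\ge2$ and $\iota>0$. Let $G$ be a simple graph on $n$ vertices with $|\partial S|\ge\iota|S|$ whenever $|S|\le n/2$. In the $k$-neighbor graph, the expected number of vertices in clusters of size at most $n/2$ is at most $2c_kn/\iota$.
\end{corollary}

\begin{proof}
The boundaries of all clusters have total size $2X$. Hence the clusters of size at most $n/2$ contain at most $2X/\iota$ vertices, and Theorem~\ref{thm:conj} applies.
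\end{proof}

In particular, along any sequence of graphs with $\iota\to\infty$, two choices per vertex connect all but a vanishing fraction of the vertices with high probability. The counterpart for infinite graphs reads as follows.

\begin{theorem}[Percolation without degree dependence]\label{thm:perc}
Let $k\ge2$, and let $G$ be an infinite simple graph of bounded degree with $\iota(G)>c_k$. In the $k$-neighbor graph, each vertex has an infinite in-component with positive probability, and almost surely there is an infinite cluster.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}(ii) with $m=|T|$ gives $\Q[|\cI_T|<\infty]\le{\rm e}^{-a|T|}$. The first claim is the case $|T|=1$. If all clusters are finite, then $\cI_T$ is finite for every finite $T$, so the second claim follows by letting $|T|\to\infty$.
\end{proof}

Thus two neighbors suffice if $\iota(G)>6$, three if $\iota(G)>2$, and $k\ge4$ neighbors if
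\[
k>\big(1+\iota(G)^{-1/2}\big)^2.
\]

\subsection{Optimality and open questions}\label{sec:opt}
The order $n/k$ in Theorem~\ref{thm:conj} is best possible, as noted in~\cite{HKTZZ}. Join two copies of the complete graph on $m\ge2k$ vertices by a matching with $\lfloor m/k\rfloor$ edges. No matching edge is chosen with probability $(1-k/m)^{2\lfloor m/k\rfloor}\ge1/16$, so $\E[X]\ge\lfloor m/k\rfloor/16$.

None of the hypotheses can be dropped. For $k=1$ on the complete graph, the model is a random mapping without fixed points, and $\E[X]$ is of order $n^2$. The same order occurs for $k=2$ on a multigraph, for example a complete graph in which the edges of a perfect matching have very high multiplicity. Finally, suppose that each vertex of a $\Delta$-regular graph chooses each neighbor independently with probability $k/\Delta\le1/2$. Then a vertex is isolated with probability $(1-k/\Delta)^{2\Delta}\ge16^{-k}$, and $\E[X]\ge16^{-k}n\Delta/2$. Independent choices thus need a mean degree of order at least $\log\Delta$ to achieve what the degree constraint achieves with two.

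The constant in Theorem~\ref{thm:main}(i) cannot be smaller than $1/k$. Indeed, on a star with $L>k$ leaves, with $T$ a single leaf, we have $\E[|\partial\cI_T|]=1-k/L$ and $\E[|\cI_T|]-1=k$.

For Theorem~\ref{thm:main}(ii), attach $L$ leaves to each vertex of the $D$-regular tree, where $D\ge3$, and call the original vertices hubs. The Cheeger constant is at least $\min\{1,(D-2)/(L+1)\}$, and a hub chooses a given neighbor with probability $p=k/(L+D)$. If $L=(D-1)(k-1)$, then $(D-1)p<1$, and counting paths shows that all in-components are finite. Letting $D\to\infty$, we see that $c_k$ cannot be replaced by any number below $1/(k-1)$. Similarly, a given path of $m$ edges between hubs is open in the undirected sense with probability at most $(2p)^m$. For $L=(D-1)(2k-1)$, all clusters are therefore finite. So the condition for an infinite cluster in Theorem~\ref{thm:perc} cannot be improved beyond $\iota(G)>1/(2k-1)$, and it is optimal up to a factor $2+o(1)$.

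Three questions remain that our method does not answer. First, the examples suggest that the best constant in Theorem~\ref{thm:main} may be $1/(k-1)$. Second, our exploration runs against the arrows, and we do not know whether the hypothesis of Theorem~\ref{thm:perc} also produces infinite directed paths starting from a vertex. Third, let each vertex choose one neighbor and, with probability $\eps$, a second one, as in~\cite{CHJK,BJKLRT}. Condition~\eqref{eq:local} then fails, because a vertex that has avoided many edges has probably made only one choice. Is $\E[X]$ still at most $C(\eps)n$ on every simple graph?

\end{document}
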